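\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wH}{\widetilde H}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Complex structures beyond complete fans]{Complex structures on moment-angle manifolds beyond complete fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
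    We construct moment-angle manifolds that admit complex structures but are not homotopy equivalent to the moment-angle manifold of any complete fan, nor to any compact complex manifold with a maximal torus action.
    They are quotients of complements of coordinate subspace arrangements by subgroups of the algebraic torus that vary from orbit to orbit.
    We also determine exactly which simplicial complexes admit a compact quotient of this kind after ghost vertices are added.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex of dimension $n-1$ on $[m]=\{1,\dots,m\}$.
For $z\in\C^m$, put $\sigma(z)=\{i : z_i=0\}$.
We consider the polyhedral products
$$
    U(K)=\{z\in\C^m : \sigma(z)\in K\}, \qquad
    \cZ_K=\bigl\{z\in (D^2)^m : \{i : |z_i|<1\}\in K\bigr\}.
$$
The second is a deformation retract of the first.
If $K$ triangulates a sphere, then $\cZ_K$ is a closed $2$-connected manifold of dimension $m+n$, called a \emph{moment-angle manifold}~\cite{BP}.

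Choi and Jang~\cite{CJ} proved that every moment-angle manifold has a stably parallelizable smooth structure.
The Euler characteristic of $\cZ_K$ is zero, so in even dimensions this structure is parallelizable~\cite{BK}, and in particular almost complex.
The next question is which of these manifolds are complex.
It is a special case of Yau's problem on integrability~\cite{Yau}.

Bosio and Meersseman~\cite{BM} obtained complex structures when $K$ is polytopal, and they raised the nonpolytopal case.
Panov and Ustinovsky~\cite{PU} and Tambour~\cite{Tambour} treated the \emph{star-shaped} spheres, which are the underlying complexes of complete simplicial fans.
Their manifolds are quotients of $U(K)$ by a fixed subgroup $\C^\ell\subset(\C^*)^m$, and they belong to the class of LVMB manifolds.
Ishida~\cite{Ishida} showed that full torus symmetry allows nothing more.
An effective action of a compact torus $G$ on $M$ is \emph{maximal} if $\dim G+\dim G_x=\dim M$ for some $x\in M$, and he proved that every compact complex manifold with a maximal action by automorphisms comes from a complete fan.

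As far as we know, every moment-angle manifold previously known to be complex is homeomorphic to that of a star-shaped sphere.
To go further, it is not enough to treat a sphere that is not star-shaped, since the topology of $\cZ_K$ often forgets $K$ (see~\cite{KP,MT} for neighbourly spheres).
We show that fans are not necessary even up to homotopy.
Recall that $K$ is \emph{flag} if every set of pairwise adjacent vertices is a face.

\begin{maintheorem}\label{thm:examples}
    There are infinitely many flag triangulations $K$ of the $5$-sphere such that $\cZ_K$ admits a complex structure, while the graded algebra $H^*(\cZ_K;\C)$ is not isomorphic to $H^*(\cZ_{K'};\C)$ for any star-shaped sphere~$K'$.
    None of these manifolds is homotopy equivalent to a compact complex manifold with a maximal torus action.
\end{maintheorem}

We obtain these structures by letting the subgroup move.
A \emph{variable exponential action} on $U(K)$ is a morphism of varieties $H\colon U(K)\to\mathrm{Gr}_\ell(\C^m)$ such that
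$$
    H(ze^\xi)=H(z)\quad\text{for all }\xi\in H(z),
$$
where $ze^\xi=(z_1e^{\xi_1},\dots,z_me^{\xi_m})$.
Its orbits are the sets $ze^{H(z)}$.
We call it \emph{proper} if the map $(z,\xi)\mapsto(z,ze^\xi)$ is proper, and \emph{cocompact} if the space of orbits is compact.

The combinatorial counterpart is the notion of a complex that is \emph{star-shaped over a lattice polytope} $P$, defined in Section~\ref{sec:fans}.
Such a complex maps to the normal fan of $P$, and the part over each cone is realized as a fan, but the realization may change from cone to cone.
If $P$ is a point, these are the star-shaped spheres.

\begin{maintheorem}\label{thm:criterion}
    The following conditions on $K$ are equivalent.
    \begin{enumerate}
        \item The complex $K$ is star-shaped over a lattice polytope $P$.
        \item For some $k$, the variety $U(K)\times(\C^*)^k$ carries a proper cocompact variable exponential action.
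    \end{enumerate}
    If they hold, and if $k$ is sufficiently large with $m+n+k$ even, then $\cZ_K\times T^k$ admits a complex structure, and so does $\cZ_L$ for every $L$ obtained from $K$ by $k$ stellar subdivisions.
    These structures are invariant under a subtorus of $T^{m+k}$ of codimension $\dim P$.
\end{maintheorem}

The vectors of a fan are real, whereas $H$ must vary holomorphically.
Lemma~\ref{lem:twistor} reconciles these demands: given enough extra coordinates, every continuous family of real vectors over $P$ is approximated by one that comes from a holomorphic family of subgroups.
The lemma is modeled on Blanchard's families of complex tori~\cite{Blanchard} and on Samelson's complex structures on compact groups~\cite{Samelson}.
Degenerating families of complex $2$-tori also underlie Alp\"oge's complex structure on $S^6$ (see~\cite{Engel}) and that of Gao, Tang and Yan on $S^4\times T^2$~\cite{GTY}.
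We do not decide whether every even-dimensional moment-angle manifold is complex.

Ghost vertices, that is, elements of $[m]$ that are not vertices of $K$, are allowed only in Sections~\ref{sec:fans} and~\ref{sec:actions}.
Adding one multiplies $\cZ_K$ by $S^1$ and $U(K)$ by~$\C^*$.
Stellar subdivisions are made at faces of positive dimension, and homology and cohomology have complex coefficients.

\section{Fans over a polytope}\label{sec:fans}

Let $P\subset\R^c$ be a lattice polytope of dimension $c$ with normal fan $\Sigma$.
For $\tau\in\Sigma$, let $P_\tau$ be the face of $P$ on which all elements of $\tau$ attain their minima.
Let $\cone(K)\subset\R^m$ be the union of the orthants $\R_{\geq0}^\sigma$ for $\sigma\in K$.

A \emph{projection} of $K$ to $\Sigma$ is a linear map $b\colon\R^m\to\R^c$, with integer columns $b_1,\dots,b_m$, that sends each of these orthants into a cone of $\Sigma$.
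Let $\tau(\sigma)$ be the smallest cone containing $b(\R^\sigma_{\geq0})$, and put $K_\tau=\{\sigma\in K:\tau(\sigma)\subseteq\tau\}$.
A linear map $h\colon\R^m\to\R^f$ is \emph{$\tau$-admissible} if
$$
    (b,h)\colon\cone(K_\tau)\longrightarrow\tau\times\R^f
$$
is a bijection.
We say that $K$ is \emph{star-shaped over $P$} if there are a projection $b$ and a continuous family $(h_p)_{p\in P}$ such that $h_p$ is $\tau$-admissible whenever $p\in P_\tau$.
In this case $n=c+f$.

\begin{lemma}\label{lem:open}
    The $\tau$-admissible maps form an open set, and they are $\rho$-admissible for every face $\rho$ of $\tau$.
\end{lemma}
\begin{proof}
    Let $h$ be $\tau$-admissible.
    The inverse $G\colon\tau\times\R^f\to\cone(K_\tau)$ of $(b,h)$ is piecewise linear, hence Lipschitz.
    The map $(b,h')\circ G$ sends $(x,y)$ to $(x,y+(h'-h)G(x,y))$, so it is bijective for $h'$ near $h$ by the contraction principle.
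    The second assertion holds because $G(\rho\times\R^f)=\cone(K_\rho)$.
\end{proof}

For $f=1$, no compatibility between different cones is needed.

\begin{lemma}\label{lem:local}
    Let $b$ be a projection of $K$ to $\Sigma$.
    If there is a $\tau$-admissible map $\R^m\to\R$ for each maximal cone $\tau$, then $K$ is star-shaped over $P$.
\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:open}, the complex $K_{\{0\}}$ consists of two points $p_+$ and $p_-$.
    Each fiber of $b\colon\cone(K_\tau)\to\tau$ is a polygonal line whose ends are rays in the directions $e_{p_+}$ and $e_{p_-}$.
    A map $h$ with $h(e_{p_+})>0$ is $\tau$-admissible exactly when it increases strictly along all these lines toward the first end.
    This is a convex condition.
    To each vertex of $P$, assign such a map for the corresponding maximal cone.
    Now extend affinely over a triangulation of $P$ without new vertices.
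\end{proof}

Let $B$ be the complex projective space with homogeneous coordinates $q_u$ indexed by the vertices $u$ of $P$.
Let $B_\tau$ be the subspace where $q_u=0$ for all $u\notin P_\tau$.
A smooth map $\eta\colon B\to\Hom(\R^m,\R^f)$ is \emph{admissible} if $\eta_q$ is $\tau$-admissible whenever $q\in B_\tau$.
By Lemma~\ref{lem:open} and compactness, uniformly small perturbations preserve admissibility.
We write $\Herm(N)$ for the real vector space of Hermitian $N\times N$ matrices, and $\Pi_l$ for the orthogonal projection onto a line $l\subset\C^N$.

\begin{lemma}\label{lem:bernstein}
    If $K$ is star-shaped over $P$, then there are a morphism $v\colon B\to\C P^{N-1}$ and a linear map $\lambda\colon\Herm(N)\to\Hom(\R^m,\R^f)$ such that $\eta_q=\lambda(\Pi_{v(q)})$ is admissible and depends only on the numbers $|q_u|$.
    The same $P$, $f$ and $N$ serve for all complexes obtained from $K$ by stellar subdivisions and by adding ghost vertices.
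\end{lemma}
\begin{proof}
    Put $w_u=|q_u|^2/\|q\|^2$.
    The function $w\mapsto h_{\sum w_uu}$ on the simplex is the uniform limit of its Bernstein polynomials $\sum_{|\nu|=d}\binom d\nu w^\nu h^{(\nu)}$.
    For large $d$, this polynomial therefore defines an admissible map $\eta$.
    Let $v$ have coordinates $\binom d\nu^{1/2}q^\nu$.
    The diagonal entries of $\Pi_{v(q)}$ are $\binom d\nu w^\nu$, so $\eta$ has the required form.

    For a stellar subdivision at $\sigma$, append to $(b,\eta_q)$ the sum of the columns indexed by $\sigma$.
    Since $\sum_{i\in\sigma}b_i\in\tau$ if and only if $\sigma\in K_\tau$, this preserves admissibility.
    For a ghost vertex, append a zero column.
    Both operations are linear.
\end{proof}

\section{Variable exponential actions}\label{sec:actions}

Let $b$ be a projection of $K$ to $\Sigma$.
Put $V=\ker b$ and $V_\C=V\otimes\C$.
For a vertex $u$ of $P$, define
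$$
    s_u(z)=\prod_{i=1}^m z_i^{\langle u,b_i\rangle-\min_P\langle\,\cdot\,,b_i\rangle}.
$$
For $z\in U(K)$, we have
\begin{equation}\label{eq:support}
    s_u(z)\neq0\iff u\in P_{\tau(\sigma(z))}.
\end{equation}
These monomials thus define a morphism $s\colon U(K)\to B$, and $s(ze^\xi)=s(z)$ for all $\xi\in V_\C$.

Let $\eta$ be admissible, and put $A_q=(b,\eta_q)\colon\R^m\to\R^n$.
This map is onto, because $b$ is onto and $\eta_q$ is $\{0\}$-admissible.
A \emph{lift} of $\eta$ is a smooth real subbundle $W$ of $B\times V_\C$ such that the real part maps $W_q$ isomorphically onto $\ker A_q$ for every $q$.
Let $X(W)$ be the space of the orbits $z\exp(W_{s(z)})$ in $U(K)$.
The torus $T_V=\exp(iV)$, of dimension $m-c$, acts on $X(W)$.

\begin{lemma}\label{lem:quotient}
    The map $\Phi(z,\xi)=(z,ze^\xi)$ on $s^*W$ is proper, and $X(W)$ is a closed smooth manifold.
    If $W$ is a holomorphic subbundle, then $X(W)$ is a complex manifold on which $T_V$ acts holomorphically.
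    Pairs $(\eta,W)$ joined by a smooth path give $T_V$-equivariantly diffeomorphic manifolds.
\end{lemma}
\begin{proof}
    By~\eqref{eq:support}, the map $A_{s(z)}$ is injective on $\R^{\sigma(z)}$.
    Hence, an element of $W_{s(z)}$ whose real part is supported on $\sigma(z)$ is zero.
    It follows that $\Phi$ is an injective immersion.

    For properness, we adapt the argument of~\cite[Theorem~2.2]{PU}.
    Suppose that $z_j\to z$ and $z_je^{\xi_j}\to z'$ in $U(K)$, with $\|\xi_j\|\to\infty$.
    Then $s(z)=s(z')$, and we call this point $q$.
    By~\eqref{eq:support}, there is a cone $\tau$ with $q\in B_\tau$ and $\sigma(z),\sigma(z')\in K_\tau$.
    A subsequence of $\re\xi_j/\|\xi_j\|$ converges to a nonzero vector $x\in\ker A_q$.
    Its positive part $x^+$ is supported on $\sigma(z)$, and its negative part $x^-$ on $\sigma(z')$.
    The equality $A_qx^+=A_qx^-$ now contradicts admissibility.

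    The graph of the orbit relation is therefore a closed submanifold that projects submersively onto $U(K)$.
    Godement's criterion says that the quotient by such a relation is a Hausdorff manifold and that the quotient map is a submersion.
    It holds in the smooth and in the complex category (see~\cite[Part~II, Chapter~III, Section~12]{Serre}).

    Since $(\C^*)^m$ is dense, compactness follows if every sequence $z_j\in(\C^*)^m$ has a subsequence that converges in $X(W)$.
    Put $x_j=-\log|z_j|\in\R^m$ and $q_j=s(z_j)$.
    We may assume that $q_j\to q$ and that all $b(x_j)$ lie in one cone of $\Sigma$.
    Write $b(x_j)$ as a nonnegative combination of the generators of this cone.
    We may assume that each coefficient is bounded or tends to infinity.
    Let $\tau$ be the smallest cone containing the generators of the second kind.
    If $u_0\in P_\tau$ and $u\notin P_\tau$, then
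    $$
        |s_u(z_j)/s_{u_0}(z_j)|=e^{-\langle u-u_0,b(x_j)\rangle}\longrightarrow0.
    $$
    Thus $q\in B_\tau$, and $\eta_{q_j}$ is $\tau$-admissible for large $j$.
    Choose a bounded sequence $r_j$ with $b(x_j-r_j)\in\tau$.
    Then $x_j-r_j\in\cone(K_\tau)+\ker A_{q_j}$, so the orbit of $z_j$ meets $e^{-r_j}\cZ_K$.
    These sets lie in one compact subset of $U(K)$, as required.

    The same arguments apply with a real parameter.
    They show that a path of pairs gives a proper $T_V$-invariant submersion onto the parameter interval.
    The flow of an invariant lift of the unit vector field identifies its fibers.
\end{proof}

\begin{lemma}\label{lem:topology}
    If $\eta_q$ depends only on the numbers $|q_u|$ and $W_q=\ker A_q$, then $X(W)$ is $T^m$-equivariantly homeomorphic to $\cZ_K$.
\end{lemma}
\begin{proof}
    In this case, the whole torus $T^m$ acts on $X(W)$.
    Let $Q$ be the image of the nonnegative points of $U(K)$, and let $Q_\sigma$ be the image of those with $\sigma(z)\supseteq\sigma$.
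    Then $X(W)$ is obtained from $Q\times T^m$ by collapsing the coordinate subtorus $T^\sigma$ over~$Q_\sigma$.

    Given $z$, extend $\sigma(z)$ to a set $I$ that indexes a basis among the columns of $A_{s(z)}$.
    Fixing $|z_i|$ for $i\notin I$ gives an invariant transversal to the orbits, so the functions $|z_i|$ for $i\in I$ are local coordinates on $Q$.
    Hence, $Q_\sigma$ is a compact topological manifold with boundary, whose interior comes from the points with $\sigma(z)=\sigma$.

    In logarithmic coordinates, these points form the vector space $\R^m/\R^\sigma$, on which $s$ factors through $E=\R^c/b(\R^\sigma)$.
    In each fiber over $E$, the orbits are parallel affine subspaces of dimension $m-n$.
    The interior of $Q_\sigma$ is therefore a vector bundle over $E$, homeomorphic to $\R^{n-|\sigma|}$.
    So $Q_\sigma$ is contractible and bounded by a homotopy sphere.
    It is a ball by the topological Poincar\'e conjecture~\cite{Freedman,MorganTian,Newman} and the Schoenflies theorem.

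    Thus $Q$ is a regular cell complex.
    It is homeomorphic to the order complex of the poset of faces of $K$, including the empty face, with $Q_\sigma$ corresponding to the faces that contain $\sigma$.
    The space $\cZ_K$ is obtained from this order complex by the same collapsing construction~\cite[Section~4.1]{BP}.
\end{proof}

We next construct holomorphic lifts.
The complexification of $\Herm(N)$ is the space of all complex $N\times N$ matrices.

\begin{lemma}\label{lem:twistor}
    Put $E_N=\Herm(N)\oplus\Herm(N)\oplus\R$.
    The trivial bundle over $\C P^{N-1}$ with fiber $E_N\otimes\C$ has an algebraic subbundle $F$ such that, for every line $l$,
    $$
        F_l\cap\overline{F_l}=\C\,(\Pi_l,0,0)\quad\text{and}\quad F_l+\overline{F_l}=E_N\otimes\C.
    $$
\end{lemma}
\begin{proof}
    For a matrix $X$ preserving $l$, let $a(X)$ be its eigenvalue on $l$, and let $X'$ be the induced endomorphism of $\C^N/l$.
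    Define
    $$
        F_l=\{(X,Y,\zeta) : Xl\subseteq l,\ Yl\subseteq l,\ Y'=iX',\ \zeta=ia(Y)\}.
    $$
    This is an algebraic subbundle of rank $2(N^2-N+1)-(N-1)^2=N^2+1$.
    If $(X,Y,\zeta)\in F_l$ is real, then $X$ and $Y$ are Hermitian and preserve $l^\perp$.
    Hence, $X'$ and $Y'$ are Hermitian, so both vanish.
    Similarly, $\zeta=a(Y)=0$.
    This gives the first equality, and the second follows since $\dim E_N=2N^2+1$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:criterion}]
    A complex $K$ is star-shaped over some lattice polytope $P$ if and only if some $U(K)\times(\C^*)^k$ carries a proper cocompact variable exponential action.
    In this case, let $k$ be large with $m+n+k$ even, and let $L$ be obtained from $K$ by adding $k$ ghost vertices or by $k$ stellar subdivisions.
    Then $\cZ_L$ has a complex structure invariant under a subtorus of codimension $\dim P$.
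\end{theorem}
\begin{proof}
    Suppose that $K$ is star-shaped over $P$, and take $N$, $v$, $\lambda$ and $\eta$ from Lemma~\ref{lem:bernstein}.
    After replacing $K$ by $L$, we have $m-n=2fN^2+2e$ with $e\geq0$.
    Then $V^*$ has the same dimension as $E=E_N^{\oplus f}\oplus\R^{2e}$.
    Let $\lambda_1,\dots,\lambda_f$ be the components of $\lambda$, and consider the linear map
    $$
        E\longrightarrow V^*,\qquad \bigl((X_j,Y_j,\zeta_j)_{j=1}^f,w\bigr)\longmapsto\sum_{j=1}^f\lambda_j(X_j)|_V.
    $$
    Approximate it by an isomorphism $\theta$.
    There is $\lambda'$ close to $\lambda$ such that $\theta$ restricts to $\lambda'_j|_V$ on the summand containing $X_j$.
    If the approximation is close enough, then the segment from $\eta_q$ to $\eta'_q=\lambda'(\Pi_{v(q)})$ consists of admissible maps.

    Choose $F_0$ with $\C^{2e}=F_0\oplus\overline{F_0}$, and let $W_q\subset V_\C$ be the annihilator of $\theta(F_{v(q)}^{\oplus f}\oplus F_0)$.
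    Then $W$ is an algebraic subbundle, and Lemma~\ref{lem:twistor} gives
    $$
        W_q\oplus\overline{W_q}=\ker(b,\eta'_q)\otimes\C.
    $$
    Thus $W$ is a lift of $\eta'$.
    By Lemma~\ref{lem:quotient}, the map $z\mapsto W_{s(z)}$ is a proper cocompact variable exponential action, and $X(W)$ is a complex manifold.
    Deform $W_q$ to $\ker(b,\eta'_q)$ by the maps $\xi\mapsto\re\xi+it\im\xi$, and then move $\eta'$ to $\eta$ along the segment.
    Lemmas~\ref{lem:quotient} and~\ref{lem:topology} identify $X(W)$ with $\cZ_K$, equivariantly for $T_V$.

    Conversely, absorb $(\C^*)^k$ as ghost vertices, and let $H$ be a proper cocompact variable exponential action on $U(K)$.
    Write its Pl\"ucker coordinates as polynomials without a common factor.
    They have no common zero on $U(K)$.
    Let $\mathcal A\subset\Z^m$ be the set of exponents that occur in them, and let $P$ be its convex hull, regarded as a lattice polytope in its affine span.
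    Let $b_i$ be the linear part of the $i$th coordinate function on this span.
    For each $\sigma\in K$, some element of $\mathcal A$ vanishes on $\sigma$.
    Hence, $b$ is a projection to the normal fan of $P$, and the map $s(z)=[z^u]_{u\in\mathcal A}$ satisfies~\eqref{eq:support}.

    For $z\in(\C^*)^m$, the Zariski closure in $(\C^*)^m$ of the orbit of $z$ is a coset $zG$ of a subtorus.
    Then $H(z)\subseteq\operatorname{Lie}G$, and $H$ is constant on $zG$.
    For fixed $G$, these two conditions on $z$ are Zariski closed.
    As there are countably many subtori, one of them works for all $z$.
    It multiplies the Pl\"ucker coordinates by a common character, so $H(z)\subseteq V_\C$ for all $z$, where $V=\ker b$.
    Therefore, $s$ is constant on orbits and has compact image.
    This image is the projective toric variety $Y$ of $\mathcal A$, and $H=\overline H\circ s$, where $\overline H$ is given by linear forms without common zeros on $Y$.

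    If $\xi\in H(z)$ has real part supported on $\sigma(z)$, then $ze^{\R\xi}$ is relatively compact, so $\xi=0$ by properness.
    In particular, $\re\overline H$ is a real subbundle of $Y\times V$.
    The moment map identifies the nonnegative part of $Y$ with $P$~\cite[Section~4.2]{Fulton}.
    Since $P$ is contractible, there is a continuous family of surjections $(b,h_p)\colon\R^m\to\R^c\times\R^f$ with kernels $\re\overline H(p)$.
    Fix $p$ in the relative interior of $P_\tau$, and put $A=(b,h_p)$.
    By Lemma~\ref{lem:open}, it remains to prove that $h_p$ is $\tau$-admissible.

    For some $w\in\R_{>0}^m$, the point $p\in Y$ has coordinates $w^u$ for $u\in P_\tau$ and zero otherwise.
    If $\tau(\sigma)=\tau$, then replacing the coordinates of $w$ in $\sigma$ by zero gives a point over $p$.
    Hence, $A$ is injective on $\R^\sigma$.
    Let $\tau^\circ$ be the relative interior of $\tau$.
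    For $y\in\R^m$ with $b(y)\in\tau^\circ$, put $z_j=we^{-jy}$.
    Then $s(z_j)\to p$ exponentially fast, so $\re H(z_j)\to\ker A$ exponentially fast.

    Suppose that $y,y'\in\cone(K_\tau)$ and $Ay=Ay'\in\tau^\circ\times\R^f$.
    There are $\xi_j\in H(z_j)$ with $\re\xi_j=j(y-y')+O(1)$.
    Both $z_j$ and $z_je^{\xi_j}$ stay in a compact subset of $U(K)$, so $y=y'$ by properness.
    For arbitrary $y$ with $b(y)\in\tau^\circ$, cocompactness gives $y_j\in\cone(K)$ with $y_j-jy\in\re H(z_j)+O(1)$.
    Along a subsequence, all $y_j$ are supported on one face $\sigma$.
    Since $b(y_j)=jb(y)+O(1)$, the cone $\tau$ is a face of $\tau(\sigma)$, and the coordinates of $y_j$ with $b_i\notin\tau$ are bounded.
    After discarding them, we have $\tau(\sigma)=\tau$.
    As $\R^\sigma\cap\ker A=0$, the sequence $y_j/j$ is bounded, and any limit point has image $Ay$.
    Thus $A\colon\cone(K_\tau)\to\tau\times\R^f$ is bijective over $\tau^\circ\times\R^f$.

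    Finally, let $\sigma_0\in K_\tau$.
    The image under $s$ of $\{z:\sigma(z)\supseteq\sigma_0\}$ is compact.
    It contains $p$, as one sees by replacing the coordinates of $z_j$ in $\sigma_0$ by zero.
    Hence, $\sigma_0$ lies in a face $\sigma$ with $\tau(\sigma)=\tau$.
    It follows that the restriction of $A$ to $\cone(K_\tau)$ is proper, finite-to-one and onto $\tau\times\R^f$, and that the part over $\tau^\circ$ is dense.
    A small convex neighborhood of any point of $\tau\times\R^f$ meets $\tau^\circ\times\R^f$ in a connected set.
    The preimage of this set is connected and accumulates at every preimage of the point.
    So the point has only one preimage.
\end{proof}

\section{Spheres that are not star-shaped}\label{sec:spheres}

Spheres that are not star-shaped were found by Ewald and Schulz~\cite{ES}.
We need examples that are star-shaped over a polytope.
As Nevo, Santos and Wilson~\cite{NSW} do, we use a polytope with many facets that can be triangulated independently.
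We then count sign patterns, following Goodman and Pollack~\cite{GP}.

We begin with a triple system of Ruzsa--Szemer\'edi type~\cite{RS}.
Put $g=2^{721}$, and for $1\leq y\leq2g$ put
$$
    t_1(y)=4y,\qquad t_2(y)=-8y-8g,\qquad t_3(y)=4y+8g.
$$
These are $6g$ distinct multiples of $4$.
For each such $t$, we call $\{t-1,t+1\}$ a \emph{block}.
Let $\Omega$ be the union of the blocks, so that $|\Omega|=12g$.
For $1\leq y\leq g$ and $a\in\{2,2^2,\dots,2^{720}\}$, the three numbers $t_1(y)$, $t_2(y+a)$ and $t_3(y+2a)$ have sum zero.
We call the union of their blocks a \emph{marked set}.
There are $720g$ marked sets.

Let $\Lambda$ be the complex on $\Omega$ generated by the blocks and the marked sets.
Two blocks lie in at most one marked set, and the equation $a+a'=2a''$ has only trivial solutions in powers of two.
Hence, $\Lambda$ is flag.
Contracting the blocks turns any full subcomplex of $\Lambda$ into a complex of dimension at most two in which every edge lies in at most one triangle.
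Such a complex collapses to a graph, so
\begin{equation}\label{eq:graph}
    \wH_i(\Lambda_S)=0\quad\text{for all }S\subseteq\Omega\text{ and }i\geq2,
\end{equation}
where the subscript $S$ denotes the full subcomplex on $S$.
Also, $\chi(\Lambda)=6g-2\cdot720g$ is even.

Let $\Delta\subset\R^5$ be the convex hull of the points $(x,x^2,x^3,x^4,x^6)$ for $x\in\Omega$.
All these points are vertices, any five are affinely independent, and no seven lie in a hyperplane.
So every proper face is a simplex or a facet with six vertices.
If $t$, $t'$ and $t''$ are even with sum zero, then
$$
    \bigl((x-t)^2-1\bigr)\bigl((x-t')^2-1\bigr)\bigl((x-t'')^2-1\bigr)
$$
has no term of degree five and is nonnegative on the odd integers.
Hence, every marked set is the vertex set of a facet.
Translate and dilate $\Delta$ so that it has integer vertices $b_x$ and contains the origin in its interior.
The cones over its proper faces form the normal fan $\Sigma$ of a lattice polytope $P$.

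For a facet $C$ with six vertices, there is a relation $\sum_{x\in C}\mu_xb_x=0$, unique up to scale, and no $\mu_x$ vanishes.
Let $\varepsilon$ be a choice of the sign of $\mu$ for each such $C$, and write $C=C^+\sqcup C^-$ according to the signs of the $\mu_x$.
Let $T_\varepsilon$ be the complex on $\Omega\sqcup\{p_+,p_-\}$ with the following facets:
\begin{itemize}
    \item $\sigma\cup\{p_+\}$ and $\sigma\cup\{p_-\}$, for each facet $\sigma$ of $\Delta$ that is a simplex;
    \item $C$, together with $(C\setminus\{x\})\cup\{p_+\}$ for $x\in C^-$ and $(C\setminus\{x\})\cup\{p_-\}$ for $x\in C^+$, for each facet $C$ with six vertices.
\end{itemize}
The link of $p_+$ is the triangulation of $\partial\Delta$ that restricts to $C^+*\partial C^-$ on each $C$.
The complex $T_\varepsilon$ arises from the suspension of this link by the bistellar moves that replace $(C^+\cup\{p_-\})*\partial C^-$ by $\partial(C^+\cup\{p_-\})*C^-$.
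Thus $T_\varepsilon$ is a PL $5$-sphere containing $\Lambda$.

\begin{proposition}\label{prop:spheres}
    Every $T_\varepsilon$ is star-shaped over $P$.
    For some $\varepsilon$, no subdivision of $T_\varepsilon$ that leaves $\Lambda$ unchanged is star-shaped.
\end{proposition}
\begin{proof}
    Put $b_{p_\pm}=0$.
    Over the cone on a facet that is a simplex, every $h$ with $h(e_{p_\pm})=\pm1$ is admissible.
    Over the cone on $C$, each fiber of $b$ consists of a possibly degenerate segment in $\R_{\geq0}^C$ parallel to $\mu$, a ray in the direction $e_{p_+}$ at its forward end, and a ray in the direction $e_{p_-}$ at its other end.
    So it suffices to require in addition that $h(\mu)>0$.
    Lemma~\ref{lem:local} gives the first assertion.

    Fix an orientation of $\partial\Delta$, and orient $T_\varepsilon$ so that it induces this orientation on the link of $p_+$.
    Order each marked set $C$ increasingly, and let $o_C=\pm1$ be its coefficient in the fundamental cycle.
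    The boundary of the simplex $C$ consists of the two triangulations of the facet $C$ of $\Delta$, with opposite orientations.
    Reversing the choice at $C$ changes which of them lies in the link of $p_+$.
    Hence, it reverses $o_C$ and no other coefficient, and all $2^{720g}$ sequences $(o_C)$ occur.

    Suppose that a subdivision leaving $\Lambda$ unchanged underlies a complete fan with generators $a_x\in\R^6$.
    After a reflection if necessary, $\det(a_x)_{x\in C}$ has sign $o_C$ for every marked $C$.
    By Warren's theorem~\cite{Warren}, $M\geq\nu$ real polynomials of degree at most $d$ in $\nu$ variables take at most $(4edM/\nu)^\nu$ sequences of nonzero signs.
    Here $d=6$, $\nu=72g$ and $M=720g=10\nu$.
    Since $(240e)^\nu<2^{10\nu}$, some sequence $(o_C)$ is not realized.
\end{proof}

\section{Cohomology rings}\label{sec:rings}

We now subdivide $T_\varepsilon$ until it is determined by the cohomology ring of its moment-angle manifold.
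We use a variant of the separable circuit condition of Fan, Ma and Wang~\cite{FMW}, who proved such a statement for bigraded rings.
To dispense with the bigrading, we use the conjugacy of maximal tori, as in work on the isomorphism problem for monoid rings~\cite{Gubeladze}.

For a complex $T\supseteq\Lambda$, let $\sd T$ be the result of stellar subdivisions at all faces of positive dimension not in $\Lambda$, in order of decreasing dimension.
Its vertices are the elements of $\Omega$ and the faces of $T$ not in $\Lambda$, and we regard all of them as faces of $T$.
Two vertices are adjacent if one contains the other or if they span an edge of $\Lambda$.
Since $\Lambda$ is flag, $\sd T$ is flag and contains $\Lambda$ as a full subcomplex.

In this section, $K=\sd^rT_\varepsilon$ with $r\geq4$, and $T=\sd^{r-1}T_\varepsilon$.
Choose five vertices of $\sd T_\varepsilon$ outside $\Omega$, and call them \emph{hubs}.
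Each application of $\sd$ at least doubles the graph distance from a hub to the union of $\Omega$ and the other hubs.
Indeed, a shortest path to this set uses no edge of $\Lambda$, and the sum of the least and the greatest distance from the hub to a vertex of a face changes by at most one between comparable faces.
So the hubs have mutual distances at least $8$ in $K$.
We call two vertices \emph{far} if their distance is at least $4$.
Every vertex of $K$ is then far from at least four hubs.

By~\cite[Theorem~4.5.8]{BP}, we have
\begin{equation}\label{eq:hochster}
    H^p(\cZ_K)=\bigoplus_{I\subseteq[m]}\wH^{p-|I|-1}(K_I).
\end{equation}
The product of the summands for $I$ and $J$ is zero if $I\cap J\neq\varnothing$.
Otherwise it is induced, up to sign, by the inclusion $K_{I\cup J}\subseteq K_I*K_J$.
In particular, $H^3(\cZ_K)$ has a basis $x_{ab}$ indexed by the nonadjacent pairs.

The link of a vertex in a flag PL sphere is a full subcomplex and a flag PL sphere.
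By Poincar\'e duality, its top class divides the top class of the sphere.
By induction, the top class for a flag PL $(j-1)$-sphere is a product of $j$ classes of positive degree.
On the other hand, for any complex, such a product lies in the summands $\wH^i$ with $i\geq j-1$.

Let $a$, $b$ and $c$ be distinct and pairwise nonadjacent vertices of $K$.
We say that $\{a,c\}$ is \emph{separated} from $b$ if there are a set $R$ disjoint from $\{a,b,c\}$ and a class $y$ spanning a one-dimensional group $\wH^i(K_R)$ such that $x_{ac}y\neq0$ and $y$ is represented by a cocycle vanishing on the faces in $\lk b$.

\begin{lemma}\label{lem:separated}
    The pair $\{a,c\}$ is separated from $b$ in each of the following cases.
    \begin{enumerate}
        \item The vertices $a$ and $c$ have a common neighbor, and $b$ is far from $a$.
        \item The vertex $c$ is a hub.
    \end{enumerate}
\end{lemma}
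\begin{proof}
    In the first case, let $d$ be a common neighbor, and let $R$ be the vertex set of $\lk d$ without $a$ and $c$.
    Then $b$ is neither in $R$ nor adjacent to $R$.
    Alexander duality in $\lk d$ shows that $\wH^3(K_R)$ is one-dimensional, and Poincar\'e duality in $\cZ_{\lk d}$ shows that its product with $x_{ac}$ is nonzero.

    In the second case, regard $a$ and $b$ as faces of $T$.
    We claim that deleting any subset of $\Omega\cup b$ leaves the graph of $T$ $2$-connected.
    In a flag complex, the link of a vertex in a full subcomplex is again full.
    Hence, if all full subcomplexes on a given set of vertices have no reduced homology in degrees $\geq i$, then adding one vertex to the set gives the same property for degrees $\geq i+1$, by the Mayer--Vietoris sequence.
    For $S\subseteq\Omega\cup b$, the elements of $S\setminus\Omega$ form a chain of faces of $\sd^{r-2}T_\varepsilon$.
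    All but the largest can be deleted from $T_S$ without changing the homotopy type, because their links are cones with the largest as apex.
    Thus~\eqref{eq:graph} gives $\wH_i(T_S)=0$ for $i\geq3$, and then $\wH_4(T_{S\cup\{v\}})=0$ for every vertex $v$.
    Alexander duality in the $5$-sphere $T$ proves the claim.

    If $a$ is a vertex of $T$, put $x_1=x_2=a$.
    Otherwise, $a\not\subseteq\Omega$ because $\Lambda$ is full in $T$.
    In that case, choose $x_1\in a\setminus b$, outside $\Omega$ if possible, and choose $x_2\in a\setminus\{x_1\}$ so that $x_1$ and $x_2$ are not both in $\Omega$.
    Note that $c\notin\Omega\cup a\cup b$.
    By the claim and Menger's theorem, there are paths $\gamma_j$ in $T$ from $x_j$ to $c$ that avoid $(\Omega\cup b)\setminus\{x_1,x_2\}$ and meet only at common ends.
    Let $R_j$ consist of the vertices and edges of $\gamma_j$ other than $a$ and $c$, regarded as vertices of $K$.

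    Each $K_{R_j}$ is connected and contains neighbors of both $a$ and $c$.
    The set $R=R_1\cup R_2$ avoids $b$ and contains at most one element of $\Omega$, so no edge of $K$ joins $R_1$ to $R_2$.
    The faces in $R_1$ are disjoint from $b$, and $R_1$ avoids $\Omega$ if $b\in\Omega$.
    Hence, no edge joins $R_1$ to $b$.
    Let $y\in\wH^0(K_R)$ be the class of the indicator function of $R_1$.
    Then $x_{ac}y$ is represented by the cochain with value $1$ on the edges from $a$ to $R_1$.
    It is nonzero on a cycle that goes from $a$ to $c$ through $R_1$ and returns through $R_2$.
\end{proof}

\begin{proposition}\label{prop:rigid}
    If $K'$ is a simplicial sphere and $H^*(\cZ_K)\cong H^*(\cZ_{K'})$ as graded algebras, then $K'$ is isomorphic to $K$.
\end{proposition}
\begin{proof}
    Identify the two algebras.
    The decompositions~\eqref{eq:hochster} for $K$ and $K'$ are the weight decompositions for two tori in the linear algebraic group of graded automorphisms.
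    Since maximal tori are conjugate, we may change the identification so that these tori commute.
    Call a nonzero class $x$ \emph{homogeneous} if it lies in one summand for $K'$, and let $N(x)$ be the corresponding set of vertices of $K'$.
    Every summand for $K$ is spanned by homogeneous classes.
    In particular, $\{a,b\}\mapsto N_{ab}=N(x_{ab})$ is a bijection between the nonadjacent pairs of $K$ and those of $K'$.

    Suppose that $\{a,c\}$ is separated from $b$ by a class $y$, which is then homogeneous.
    Let $u_a$, $u_b$ and $u_c$ be the classes of the indicator functions in the plane $\wH^0(K_{\{a,b,c\}})$.
    The cocycle representing $y$ extends by zero to a cocycle $y'$ on $K_{R\cup\{b\}}$.
    On the level of cochains, we have
    $$
        u_by=0\quad\text{and}\quad u_ay=\pm x_{ac}y'.
    $$
    The second class is nonzero, since it restricts to $\pm x_{ac}y$ on $K_{R\cup\{a,c\}}$.
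    So $\C u_b$ is the annihilator of $y$ in this plane, and $u_b$ is homogeneous.

    Now suppose that each pair in $\{a,b,c\}$ is separated from the third vertex.
    The plane then contains three homogeneous lines, so it lies in a single summand for $K'$.
    The corresponding set $I$ has three elements, because the degree is $4$.
    The relation $u_ay=\pm x_{ac}y'\neq0$ gives $N_{ac}\subseteq I\cup N(y)$, and $x_{ac}y\neq0$ gives $N_{ac}\cap N(y)=\varnothing$.
    By symmetry, $N_{ab}$, $N_{ac}$ and $N_{bc}$ are the three pairs in $I$.
    We say that they form a triangle.

    By Lemma~\ref{lem:separated}, this applies to $\{a,w,w'\}$ whenever $w$ and $w'$ are distinct hubs far from $a$.
    As $w$ runs over these hubs, we obtain at least four distinct pairs $N_{aw}$, any two of which meet.
    They therefore have a unique common element $D(a)$.
    By the triangle property, the other element of $N_{aw}$ lies in $N_{ww'}$ for at least two hubs $w'$, so it is $D(w)$.
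    Thus $N_{aw}=\{D(a),D(w)\}$.
    Any two vertices $a$ and $b$ are far from a common hub $w$, so $D$ is injective.
    If $a$ and $b$ have distance two, then Lemma~\ref{lem:separated} applies to $\{a,b,w\}$ as well, and gives
    \begin{equation}\label{eq:pairs}
        N_{ab}=\{D(a),D(b)\}.
    \end{equation}

    Let $K'$ have $m'$ vertices and dimension $n'-1$.
    The top degree is $m+6=m'+n'$, and the top class is a product of six classes of positive degree, so $n'\geq6$.
    Hence, $D$ is bijective and $n'=6$.
    We identify the vertex sets by $D$.

    Let $d$ be a vertex, let $J$ be the vertex set of $\lk_Kd$, and let $z$ span $\wH^4(K_J)$.
    By Poincar\'e duality, $z$ is divisible by $x_{ab}$ for every nonadjacent pair in $J$.
    These pairs cover $J$ because $K_J$ is flag and not a cone, so~\eqref{eq:pairs} gives $N(z)\supseteq J$.
    The class $z$ has degree $|J|+5$ and is a product of five classes of positive degree.
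    Hence, $N(z)=J$ and $\wH^4(K'_J)\neq0$.
    By~\eqref{eq:pairs} and flagness, $K'_J$ is a subcomplex of the $4$-sphere $K_J$, so $K'_J=K_J$.
    Every edge of $K$ lies in such a link, and is therefore an edge of $K'$.
    As the numbers of nonadjacent pairs agree, $K$ and $K'$ have the same graph.
    Then $K'\subseteq K$ since $K$ is flag, and $K'=K$ since both are $5$-spheres.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:examples}]
    Choose $\varepsilon$ as in the second assertion of Proposition~\ref{prop:spheres}.
    For all large $r$, the moment-angle manifold of the flag $5$-sphere $K=\sd^rT_\varepsilon$ admits a complex structure.
    Its graded cohomology algebra is not that of $\cZ_{K'}$ for any star-shaped sphere $K'$, and it is not homotopy equivalent to a compact complex manifold with a maximal torus action.
\end{theorem}
\begin{proof}
    The number of vertices of $K$ is congruent modulo $2$ to $|\Omega|+\chi(T)-\chi(\Lambda)$, which is even.
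    So $\cZ_K$ has even dimension.
    The number of stellar subdivisions leading from $T_\varepsilon$ to $K$ tends to infinity with $r$.
    Proposition~\ref{prop:spheres} and Theorem~\ref{thm:criterion} therefore give the complex structure.
    The sphere $K$ is not star-shaped by the choice of $\varepsilon$, so Proposition~\ref{prop:rigid} gives the assertion on cohomology.

    By Ishida's classification~\cite{Ishida}, a compact connected complex manifold $M$ with a maximal torus action is the quotient of a nonsingular toric variety $Y$ by a free and proper action of $\C^\ell$, where the fan of $Y$ projects isomorphically onto a complete fan.
    Let $K'$ be the underlying star-shaped sphere.
    If $M$ is homotopy equivalent to $\cZ_K$, then $Y$ is $2$-connected.
    The vanishing of $\pi_1(Y)$ means that the primitive generators of the rays span the lattice.
    Then $Y$ is the quotient of $U(K')$ by a freely acting torus, which is trivial because $\pi_2(Y)=0$.
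    Hence, $\cZ_K\simeq U(K')\simeq\cZ_{K'}$, a contradiction.
\end{proof}

\begin{remark}
    These complex structures are invariant under a subtorus of $T^m$ of codimension five, however large $m$ is.
    By Lemmas~\ref{lem:quotient} and~\ref{lem:topology}, the underlying smooth manifold is diffeomorphic to $\cZ_K$ with a smooth structure that is equivariant in the sense of~\cite{CJ}.
    Thus the whole torus acts smoothly, but it preserves no complex structure.
\end{remark}

\end{document}
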